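\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\GCk}{\mathsf{GC}^{k}}
\newcommand{\GHWk}{\textsl{GHW}_{k}}
\newcommand{\SGHWk}{\textsl{sGHW}_{k}}
\newcommand{\IGHWk}{\textsl{IGHW}_{k}}
\newcommand{\IEHWk}{\textsl{IEHW}_{k}}
\newcommand{\HOM}[2]{\mathsf{HOM}_{#1}(#2)}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\ve}{\mathtt{e}}
\newcommand{\bag}{\mathit{bag}}
\newcommand{\cover}{\mathit{cover}}
\newcommand{\deff}{\coloneqq}
\DeclareMathOperator{\img}{img}
\DeclareMathOperator{\free}{free}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ext}{Ext}
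\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Guarded Counting Logic and Generalised Hypertree Width:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Scheidt and Schweikardt
(2023): two hypergraphs are equivalent in the guarded counting logic $\GCk$
if, and only if, every hypergraph of generalised hypertree width at most $k$
has the same number of homomorphisms to both.

We show that each of the two conditions is equivalent to the existence of a
bijective back-and-forth system on the tuples of vertices that can be covered
by $k$ edges. The covering edges are not recorded. As a consequence, the proof
needs no passage to incidence graphs, no restricted kind of decomposition, no
normal form for the logic, and no inductive description of the hypergraphs of
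bounded width. Its tools are double counting and the linear independence of
characters.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:introduction}

Two graphs are called \emph{homomorphism indistinguishable} over a class
$\mathcal{C}$ if each member of $\mathcal{C}$ has equally many homomorphisms to
both. For several natural classes, this relation has a second description of a
quite different kind. For the class of all graphs it is isomorphism
(Lov\'asz~\cite{Lovasz}). For the graphs of tree-width at most $k$ it is
equivalence in counting logic with $k{+}1$ variables
(Dvo\v{r}\'ak~\cite{Dvorak}). For the graphs of tree-depth at most $k$ it is
equivalence in counting logic of quantifier rank $k$ (Grohe~\cite{Grohe}).

B\"oker~\cite{Boeker} carried this line of work over to hypergraphs by
characterising the homomorphism counts from Berge-acyclic hypergraphs. Scheidt
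and Schweikardt~\cite{SS23} then treated the class $\GHWk$ of hypergraphs of
generalised hypertree width at most $k$, for every $k\geq 1$. Their logic
$\GCk$ has $k$ variables for edges and arbitrarily many variables for vertices,
and it requires the latter to be \emph{guarded} by the former. Their main
theorem says that two hypergraphs satisfy the same $\GCk$-sentences exactly if
they are homomorphism indistinguishable over $\GHWk$, and that the simple
members of $\GHWk$ suffice when both hypergraphs are simple.

The proof in \cite{SS23} has five stages. It replaces hypergraphs by incidence
graphs, using B\"oker's work. It replaces generalised hypertree decompositions
by \emph{entangled} ones, using interpolation. It brings the formulas into a
normal form that controls changes of guards. It generates the incidence graphs
of bounded entangled width by operations on labeled incidence graphs. Finally,
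it translates in both directions between formulas and linear combinations of
such graphs. We are not aware of any other proof. Scheidt's theorem on
hypertree depth~\cite{Scheidt} builds on the same machinery.

This paper proves the theorem, in full generality, without these stages. Most
of them serve to keep track of \emph{which} edge guards which vertex. We only
ask \emph{whether} a tuple of vertices can be covered by $k$ edges, and we call
it \emph{guarded} if it can. We compare two hypergraphs by a back-and-forth
system on their guarded tuples, and three observations show that nothing is
lost by forgetting the guards.
\begin{itemize}
\item In a homomorphism count, guards can be glued on as a separate piece. They
  contribute a non-zero factor, which cancels.
\item In the logic, equivalent tuples have equally many guards. The number of
  tuples of a given type is therefore a quotient of two numbers that the logic
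  determines.
\item An assignment that satisfies a guard lives inside a guarded set of
  vertices. Such assignments can be counted one guarded set at a time.
\end{itemize}

Several ingredients come from earlier work. Our systems combine the bijections
of Hella's pebble game~\cite{Hella} with the positions of the cover game of
Chen and Dalmau~\cite{ChenDalmau}, in which any number of pebbles may be placed
as long as $k$ edges cover them. They are also relatives of guarded
bisimulations~\cite{ANB}. Bijective games were used to study homomorphism
counts in \cite{Grohe,DJR}. Glueing labeled graphs in order to multiply
homomorphism counts is standard \cite{LS,Dvorak}. The independence of
characters is due to Dedekind and Artin (see \cite[Chapter~VI, \S4]{Lang}). It
takes the place of the interpolation in \cite{Dvorak,SS23} and of Vandermonde
arguments such as the one in \cite{CaiGovorov}.

The closest recent results concern relational structures of a fixed signature.
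Scheidt and Schweikardt~\cite{SS25} characterise homomorphism counts from
acyclic structures by a colour refinement algorithm, a guarded logic and a
game. Aivasiliotis et al.~\cite{ACGLRS} extend the algorithmic characterisation
to generalised hypertree width $k$. They colour concatenations of up to $k$
tuples, and their proof goes through colour refinement on binary encodings of
the structures. We use none of these results, and every lemma that we need is
proved below.

Sections~\ref{sec:preliminaries} and~\ref{sec:logic} fix the definitions, and
Section~\ref{sec:systems} introduces the back-and-forth systems. We relate them
to homomorphism counts in Section~\ref{sec:hom} and to the logic in
Section~\ref{sec:formulas}. The main theorem is assembled in
Section~\ref{sec:conclusion}. The appendix is not needed for it; there we show
that the same argument gives the statements of \cite{SS23} about incidence
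graphs and entangled decompositions.

\section{Preliminaries}
\label{sec:preliminaries}

An integer $k\geq 1$ is fixed throughout, and $[k]\deff\{1,\ldots,k\}$. For a
map $a$, we denote its image by $\img(a)$ and its restriction to a set $W$ by
$a|_W$.

\subsection{Hypergraphs}

As in \cite{SS23}, a \emph{hypergraph} $H$ is given by disjoint finite sets
$V(H)$ of vertices and $E(H)$ of edges, and by a vertex set
$f_H(e)\subseteq V(H)$ for each edge $e$; every vertex must lie in some edge.
Edges may be empty, and different edges may have the same vertex set. The
\emph{multiplicity} of a set $S\subseteq V(H)$ is
\[
  \mu_H(S)\ \deff\ |\{e\in E(H) : f_H(e)=S\}|\,,
\]
and $H$ is \emph{simple} if no multiplicity exceeds $1$.

\begin{definition}
A set of vertices of $H$ is \emph{guarded} if it is contained in the union of
at most $k$ edges of $H$.
\end{definition}

The empty set is guarded, and so is every subset of a guarded set.

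\subsection{Generalised Hypertree Decompositions}

\begin{definition}\label{def:decomposition}
A \emph{$k$-decomposition} of a hypergraph $F$ is a finite tree with a guarded
set $\bag(t)\subseteq V(F)$ at each node $t$, such that every edge of $F$ is
contained in a bag and, for every vertex, the nodes whose bags contain it form
a subtree.
\end{definition}

The hypergraphs that have a $k$-decomposition are those of \emph{generalised
hypertree width} at most $k$. They form the class $\GHWk$, and the simple ones
form the class $\SGHWk$.

In \cite{SS23}, each node $t$ also names a set $\cover(t)$ of at most $k$ edges
that cover its bag, and every edge must belong to the cover of some node whose
bag contains it. This defines the same class: for each edge $e$, attach a leaf
with bag $f_F(e)$ and cover $\{e\}$ to a node whose bag contains $f_F(e)$.

\subsection{Homomorphisms}

A \emph{homomorphism} from $F$ to $H$ consists of maps $h\colon V(F)\to V(H)$
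and $h_E\colon E(F)\to E(H)$ with $f_H(h_E(e))=h(f_F(e))$ for all $e\in E(F)$.
Once $h$ is given, the images of the edges can be chosen independently. Hence
the number of homomorphisms is
\begin{equation}\label{eq:hom}
  \hom(F,H)\ =\ \sum_{h\colon V(F)\to V(H)}\ \prod_{e\in E(F)}
  \mu_H\big(h(f_F(e))\big)\,.
\end{equation}
A map $h$ with a non-zero term in this sum sends edges into edges, so it sends
guarded sets to guarded sets. For a class $\mathcal{C}$ of hypergraphs,
$\HOM{\mathcal{C}}{H}$ denotes the family $(\hom(F,H))_{F\in\mathcal{C}}$.

\section{The Logic $\GCk$}
\label{sec:logic}

This section recalls the logic of \cite{SS23}. There are $k$ \emph{blue}
variables $\ve_1,\ldots,\ve_k$, which range over edges, and countably many
\emph{red} variables, which range over vertices. We write $x,y$ for red
variables and $W,X,Y$ for finite sets of red variables. For a map
$g\colon X\to[k]$, the \emph{guard} $\Delta_g$ is the formula
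$\bigwedge_{x\in X}E(\ve_{g(x)},x)$; it is $\top$ if $X$ is empty.

\medskip\noindent
\textbf{Base cases:} $\top$, $E(\ve_j,x)$, $\ve_j{=}\ve_{j'}$ and $x{=}y$ are
formulas.

\medskip\noindent
\textbf{Inductive cases:} Negations and conjunctions of formulas are formulas.
If $\psi$ is a formula whose set of free red variables is $X$, if
$g\colon X\to[k]$, and if $n\geq 1$, then
\[
  \exists^{\geq n}\bar z.(\Delta_g\wedge\psi)
\]
is a formula. Here $\bar z$ lists, by increasing index, a non-empty set of free
variables of $\Delta_g\wedge\psi$ that all have the same colour.

\medskip
The atom $E(\ve_j,x)$ says that the vertex $x$ lies in the edge $\ve_j$, and
$\exists^{\geq n}\bar z$ says that there are at least $n$ tuples of values for
$\bar z$. We write $(H,\beta)\models\phi$ if $\phi$ holds in $H$ under the
assignment $\beta$, which only has to be defined on the set $\free(\phi)$ of
free variables. Formally, \cite{SS23} evaluates formulas in the \emph{incidence
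graph} $I_H$. This is the same thing, because $I_H$ is just the membership
relation between $E(H)$ and $V(H)$. We keep the notation
$I_H\equiv_{\GCk}I_{H'}$ for the statement that $H$ and $H'$ satisfy the same
sentences.

\begin{example}\label{ex:mult}
Let $y\notin X$, let $g$ map all of $X\cup\{y\}$ to $1$, and let $n\geq 1$. The
formula
\[
  \exists^{\geq n}\ve_1.\Big(\Delta_{g|_X}\wedge\neg\,\exists^{\geq 1}y.
  \big(\Delta_g\wedge(y{=}y\wedge\textstyle\bigwedge_{x\in X}\neg\,y{=}x)\big)\Big)
\]
has free variables $X$. It holds under $a\colon X\to V(H)$ exactly if
$\mu_H(\img(a))\geq n$.
\end{example}

\section{Bijective Systems of Guarded Tuples}
\label{sec:systems}

From now on we fix two hypergraphs $H$ and $H'$. An \emph{$X$-tuple in $H$} is
a map $a\colon X\to V(H)$; we always regard a tuple together with the
hypergraph in which it lives. A tuple is \emph{guarded} if its image is
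guarded. For $Y\supseteq X$, let $\Ext(a,Y)$ be the set of all guarded
$Y$-tuples that extend $a$, in the same hypergraph.

\begin{definition}\label{def:system}
Let $\Z$ be a set of pairs $(a,a')$, where $a$ and $a'$ are guarded tuples in
$H$ and $H'$, respectively, with a common domain. We call $\Z$ a
\emph{bijective system} if it contains the pair of empty tuples and each pair
$(a,a')\in\Z$ of $X$-tuples satisfies the following conditions.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S:eq} \emph{Equality:} $a(x)=a(y)\iff a'(x)=a'(y)$ for all
  $x,y\in X$.
\item\label{S:mult} \emph{Multiplicity:} $\mu_H(\img(a))=\mu_{H'}(\img(a'))$.
\item\label{S:res} \emph{Restriction:} $(a|_W,a'|_W)\in\Z$ for all
  $W\subseteq X$.
\item\label{S:ext} \emph{Extension:} For every $Y\supseteq X$ there is a
  bijection $b\mapsto b'$ from $\Ext(a,Y)$ to $\Ext(a',Y)$ such that
  $(b,b')\in\Z$ for all $b$.
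\end{enumerate}
We write $H\sim_k H'$ if a bijective system exists.
\end{definition}

Condition~\ref{S:ext} compares guarded tuples. The next lemma turns it into a
comparison of guarded sets.

\begin{lemma}\label{lem:sets}
Let $\Z$ be a bijective system, and let $(a,a')\in\Z$. Let $w$ and $w'$ be
real-valued functions on the guarded sets of $H$ and $H'$, respectively, such
that $w(\img(b))=w'(\img(b'))$ whenever $(b,b')\in\Z$ extends $(a,a')$. Then
\[
  \sum_{S\supseteq\img(a)}w(S)\ =\ \sum_{S'\supseteq\img(a')}w'(S')\,,
\]
where both sums range over guarded sets.
\end{lemma}

\begin{proof}
Fix $m\geq 0$, and obtain $Y$ by adding $m$ new variables to the domain of $a$.
Call $b\in\Ext(a,Y)$ \emph{fresh} if it sends the new variables to $m$ distinct
vertices outside $\img(a)$, and likewise for $a'$. Every guarded set
$S\supseteq\img(a)$ with $|S\setminus\img(a)|=m$ is the image of exactly $m!$
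fresh tuples. So these sets contribute
$\frac{1}{m!}\sum_{b\text{ fresh}}w(\img(b))$ to the left-hand side, and the
analogous formula holds on the right. By \ref{S:eq}, the bijection in
\ref{S:ext} matches the fresh tuples of the two sides. Hence the contributions
agree for every $m$.
\end{proof}

\section{Relating Bijective Systems to $\GHWk$}
\label{sec:hom}

This section proves the first half of the main theorem.

\begin{theorem}\label{thm:hom}
$H\sim_k H' \iff \HOM{\GHWk}{H}=\HOM{\GHWk}{H'}$.
\end{theorem}

\subsection{From a System to Homomorphism Counts}

We match the terms of \eqref{eq:hom} for $H$ and $H'$, proceeding bag by bag.

\begin{proof}[\textbf{\upshape Proof of ``$\Longrightarrow$'' in
Theorem~\ref{thm:hom}}]
Let $\Z$ be a bijective system, and let $F\in\GHWk$. Rename the vertices of $F$
so that they are red variables. Root a $k$-decomposition of $F$, and list its
bags $B_1,\ldots,B_n$ with parents before children. Let
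$U_i\deff B_1\cup\cdots\cup B_i$. Let $M_i$ be the set of maps $U_i\to V(H)$
whose restrictions to $B_1,\ldots,B_i$ are all guarded, and define $M'_i$ in
the same way for $H'$. By induction on $i$ we construct a bijection
$h\mapsto h'$ from $M_i$ to $M'_i$ such that
\begin{equation}\label{eq:bags}
  (h|_{B_j},h'|_{B_j})\in\Z\qquad\text{for all } j\leq i\,.
\end{equation}

For $i=0$, both sets consist of the empty map. Let $i\geq 1$, let
$X\deff B_i\cap U_{i-1}$, and consider a matched pair $h\in M_{i-1}$,
$h'\in M'_{i-1}$. The set $X$ is empty if $i=1$, and otherwise it is contained
in the parent bag of $B_i$. Hence $(h|_X,h'|_X)\in\Z$, by \eqref{eq:bags} and
\ref{S:res}. The members of $M_i$ that extend $h$ are exactly the maps
$h\cup b$ with $b\in\Ext(h|_X,B_i)$, and likewise for $h'$. Matching them
according to \ref{S:ext} completes the inductive step.

Since the bags are guarded in $F$, every map with a non-zero term in
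\eqref{eq:hom} belongs to $M_n$, and likewise for $H'$ and $M'_n$. Every edge
of $F$ lies in a bag. So by \eqref{eq:bags}, \ref{S:res} and \ref{S:mult},
matched maps $h\in M_n$ and $h'\in M'_n$ have equal terms. Therefore
$\hom(F,H)=\hom(F,H')$.
\end{proof}

\subsection{From Homomorphism Counts to a System}

\begin{definition}
An \emph{$X$-pattern} is a pair $P=(F,p)$ of a hypergraph $F$ and a map
$p\colon X\to V(F)$, not necessarily injective, such that $\img(p)$ is
contained in a bag of some $k$-decomposition of $F$. For an $X$-tuple $a$ in a
hypergraph, $\hom(P,a)$ is the number of homomorphisms $(h,h_E)$ from $F$ to
that hypergraph with $h\circ p=a$.
\end{definition}

Since $\img(p)$ is guarded, $\hom(P,a)=0$ unless $a$ is guarded. Conversely,
let $a$ be a guarded $X$-tuple. Choose at most $k$ edges that cover $\img(a)$.
Together with their vertices they form a hypergraph $F_a$, and
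$P_a\deff(F_a,a)$ is an $X$-pattern with a single bag. The inclusion map shows
that
\begin{equation}\label{eq:positive}
  \hom(P_a,a)\ >\ 0\,.
\end{equation}

\begin{lemma}[Glueing]\label{lem:glue}
Let $W\subseteq X$, let $P$ be an $X$-pattern, and let $Q$ be a $W$-pattern.
There is an $X$-pattern $P\cdot Q$ such that every $X$-tuple $a$ satisfies
\[
  \hom(P\cdot Q,a)\ =\ \hom(P,a)\cdot\hom(Q,a|_W)\,.
\]
\end{lemma}

\begin{proof}
Let $P=(F,p)$ and $Q=(G,q)$. In the disjoint union of $F$ and $G$, identify
$p(x)$ with $q(x)$ for all $x\in W$. No edges are identified. Label the result
by $p$, and call it $P\cdot Q$. A homomorphism from $P\cdot Q$ that sends the
labels to $a$ is the same as a pair of homomorphisms, from $F$ and from $G$,
that send the labels to $a$ and to $a|_W$. This proves the equation.

Take $k$-decompositions of $F$ and $G$ with nodes $s$ and $t$ such that
$\img(p)\subseteq\bag(s)$ and $\img(q)\subseteq\bag(t)$. Join $s$ to $t$ by a
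tree edge, and apply the identifications to all bags. Bags remain guarded, and
each edge remains inside a bag. The nodes whose bags contain a merged vertex
form a union of subtrees, each of which contains $s$ or $t$, and such a union
is connected. So we have a $k$-decomposition, and the labels lie in the bag of
$s$.
\end{proof}

A \emph{character} of a set with a binary operation is a real-valued function
$\lambda$ on this set that is not identically zero and satisfies
$\lambda(P\cdot Q)=\lambda(P)\lambda(Q)$ for all $P,Q$. We include the usual
proof of the following fact.

\begin{lemma}[Dedekind, Artin]\label{lem:characters}
Distinct characters are linearly independent.
\end{lemma}

\begin{proof}
Otherwise, take a shortest non-trivial relation $\sum_{i=1}^r c_i\lambda_i=0$
between distinct characters. Then $r\geq 2$, and all $c_i$ are non-zero. Choose
$P$ with $\lambda_1(P)\neq\lambda_r(P)$. Evaluate the relation at $P\cdot Q$,
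and subtract $\lambda_r(P)$ times its value at $Q$. As $Q$ is arbitrary, this
gives the shorter non-trivial relation
$\sum_{i<r}c_i\,(\lambda_i(P)-\lambda_r(P))\,\lambda_i=0$.
\end{proof}

\begin{proof}[\textbf{\upshape Proof of ``$\Longleftarrow$'' in
Theorem~\ref{thm:hom}}]
Let $\Z$ consist of the pairs $(a,a')$ of guarded $X$-tuples in $H$ and $H'$,
for all $X$, such that $\hom(P,a)=\hom(P,a')$ for every $X$-pattern $P$. By
assumption, $\Z$ contains the pair of empty tuples. Let $(a,a')\in\Z$ have
domain $X$. By \eqref{eq:positive},
\[
  c\ \deff\ \hom(P_a,a)\ =\ \hom(P_a,a')\ >\ 0\,.
\]

\emph{Equality.} Since $\hom(P_a,a')>0$, we have $a'=h\circ a$ for some map
$h$. So $a(x)=a(y)$ implies $a'(x)=a'(y)$. The converse follows by using
$P_{a'}$.

\emph{Multiplicity.} Add to $P_a$ a new edge with vertex set $\img(a)$. The
result is an $X$-pattern. Its counts at $a$ and at $a'$ are
$c\cdot\mu_H(\img(a))$ and $c\cdot\mu_{H'}(\img(a'))$. They are equal, and we
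cancel $c$.

\emph{Restriction.} Let $W\subseteq X$, and let $Q$ be a $W$-pattern. By
Lemma~\ref{lem:glue}, the counts of $P_a\cdot Q$ at $a$ and at $a'$ are
$c\cdot\hom(Q,a|_W)$ and $c\cdot\hom(Q,a'|_W)$. Again we cancel $c$.

\emph{Extension.} Let $Y\supseteq X$. By Lemma~\ref{lem:glue} and
\eqref{eq:positive}, each guarded $Y$-tuple $b$ defines a character
$\lambda_b\colon P\mapsto\hom(P,b)$ of the set of $Y$-patterns. If $P=(F,p)$ is
a $Y$-pattern, then $P_0\deff(F,p|_X)$ is an $X$-pattern. Sorting its
homomorphisms by the tuple $h\circ p$, which is always guarded, we obtain
\[
  \sum_{b\in\Ext(a,Y)}\lambda_b(P)\ =\ \hom(P_0,a)\ =\ \hom(P_0,a')\ =
  \sum_{b'\in\Ext(a',Y)}\lambda_{b'}(P)\,.
\]
This holds for all $P$. By Lemma~\ref{lem:characters}, each character occurs
equally often in the two sums. Hence there is a bijection $b\mapsto b'$ with
$\lambda_b=\lambda_{b'}$, that is, with $(b,b')\in\Z$.
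\end{proof}

\section{Relating Bijective Systems to $\GCk$}
\label{sec:formulas}

This section proves the second half of the main theorem.

\begin{theorem}\label{thm:logic}
$H\sim_k H' \iff I_H\equiv_{\GCk}I_{H'}$.
\end{theorem}

\subsection{From a System to the Logic}

The pairs in a system mention only vertices, so we first let them act on edges.
After that, one argument handles the quantifiers of both colours.

\begin{proof}[\textbf{\upshape Proof of ``$\Longrightarrow$'' in
Theorem~\ref{thm:logic}}]
Let $\Z$ be a bijective system. In both hypergraphs, and for every vertex set
$S$, fix a numbering $1,2,\ldots$ of the edges whose vertex set is $S$. Let
$\langle S\rangle$ consist of the vertices in $S$ and the edges contained in
$S$. The \emph{support} $\supp(\beta)$ of an assignment $\beta$ is the smallest
set $S$ such that all values of $\beta$ lie in $\langle S\rangle$.

Let $(a,a')\in\Z$. By \ref{S:eq}, the rule $a(x)\mapsto a'(x)$ defines a
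bijection $\pi\colon\img(a)\to\img(a')$. By \ref{S:res} and \ref{S:mult}, we
have $\mu_H(S)=\mu_{H'}(\pi(S))$ for all $S\subseteq\img(a)$. Sending the
$i$-th edge on $S$ to the $i$-th edge on $\pi(S)$ therefore extends $\pi$ to a
bijection
\[
  \pi_{a,a'}\colon\ \langle\img(a)\rangle\ \to\ \langle\img(a')\rangle
\]
that preserves membership in both directions. In particular, it maps the
support of $\beta$ onto the support of $\pi_{a,a'}\circ\beta$. If
$(b,b')\in\Z$ extends $(a,a')$, then $\pi_{b,b'}$ extends $\pi_{a,a'}$.

\medskip\noindent
\emph{Claim:} Let $\phi\in\GCk$, let $(a,a')\in\Z$, let $\beta$ be an
assignment in $H$ with domain $\free(\phi)$ and
$\supp(\beta)\subseteq\img(a)$, and let $\beta'\deff\pi_{a,a'}\circ\beta$. Then
\[
  (H,\beta)\models\phi\ \iff\ (H',\beta')\models\phi\,.
\]

\noindent
\emph{Proof of the Claim:} We use induction on $\phi$. The claim holds for
atoms because $\pi_{a,a'}$ is a bijection that preserves membership, and it
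passes to negations and conjunctions.

Let $\phi=\exists^{\geq n}\bar z.\chi$ with $\chi=(\Delta_g\wedge\psi)$. By
\ref{S:res} we may restrict $(a,a')$ so that $\img(a)=\supp(\beta)$. This does
not change $\beta'$, and we then have $\img(a')=\supp(\beta')$. A
\emph{witness in $H$} is an extension of $\beta$ to $\free(\chi)$ that
satisfies $\chi$. Witnesses in $H'$ are defined in the same way from $\beta'$.
It suffices to show that $H$ and $H'$ have equally many witnesses.

A witness satisfies $\Delta_g$, and $\Delta_g$ guards every free red variable
of $\chi$. So the support of a witness is the union of the at most $k$ edges
that it assigns. It is thus a guarded superset of $\img(a)$ or $\img(a')$,
respectively. Let $w(S)$ and $w'(S')$ be the numbers of witnesses with support
$S$ in $H$ and with support $S'$ in $H'$.

Suppose that $(b,b')\in\Z$ extends $(a,a')$. Composition with $\pi_{b,b'}$ is a
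bijection from the assignments to $\free(\chi)$ that extend $\beta$ and have
support $\img(b)$ to those that extend $\beta'$ and have support $\img(b')$. By
the induction hypothesis, it preserves the truth value of $\chi$. Hence
$w(\img(b))=w'(\img(b'))$. By Lemma~\ref{lem:sets}, the total numbers of
witnesses agree. This proves the claim.

\medskip
Applying the claim to a sentence and the pair of empty tuples finishes the
proof.
\end{proof}

\subsection{From the Logic to a System}

\begin{proof}[\textbf{\upshape Proof of ``$\Longleftarrow$'' in
Theorem~\ref{thm:logic}}]
Call two $X$-tuples, each of them in $H$ or in $H'$, \emph{equivalent} if they
satisfy the same formulas $\phi\in\GCk$ with $\free(\phi)\subseteq X$. Such
formulas have no free blue variables. Let $\Z$ consist of all pairs of
equivalent guarded tuples in $H$ and $H'$. By assumption, $\Z$ contains the
pair of empty tuples. Condition~\ref{S:eq} holds because of the atoms $x{=}y$,
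condition~\ref{S:mult} holds by Example~\ref{ex:mult}, and \ref{S:res} is
immediate.

For \ref{S:ext}, let $(a,a')\in\Z$ have domain $X$. The case $Y=X$ is trivial,
so let $Y\supsetneq X$. Let $b_0$ be a guarded $Y$-tuple in $H$ or $H'$, and
let $C$ be its equivalence class. It suffices to prove that
\begin{equation}\label{eq:class}
  |C\cap\Ext(a,Y)|\ =\ |C\cap\Ext(a',Y)|\,.
\end{equation}

For each of the finitely many $Y$-tuples outside $C$, choose a formula with
free variables in $Y$ that fails at this tuple and holds on $C$. Let $\psi$ be
the conjunction of these formulas and of the atoms $y{=}y$ for $y\in Y$. Then
$\free(\psi)=Y$, and $\psi$ defines $C$. Since $b_0$ is guarded, there is a map
$g\colon Y\to[k]$ such that $b_0$ satisfies $\Delta_g$ for suitable values of
the blue variables. Let $\bar\ve$ list the blue variables of $\Delta_g$, and
let $\bar y$ list $Y\setminus X$. Both lists are non-empty.

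Let $N$ be the number of assignments to $\bar\ve$ and $\bar y$ that, together
with $a$, satisfy $\Delta_g\wedge\psi$. Define $N'$ in the same way for $a'$.
We count these assignments in two ways.

\emph{Vertices first.} Let $c\geq 1$ be the number of assignments to $\bar\ve$
that, together with $b_0$, satisfy $\Delta_g\wedge\psi$. The formulas
$\exists^{\geq n}\bar\ve.(\Delta_g\wedge\psi)$ show that this number is $c$ for
every member of $C$. In particular, all members of $C$ are guarded. Thus
\[
  N=c\cdot|C\cap\Ext(a,Y)|\qquad\text{and}\qquad
  N'=c\cdot|C\cap\Ext(a',Y)|\,.
\]

\emph{Edges first.} We have $N=\sum_{n\geq 1}N_n$, where $N_n$ counts the
assignments to $\bar\ve$ that can be completed by at least $n$ assignments to
$\bar y$. Likewise, $N'=\sum_{n\geq 1}N'_n$. For $m\geq 1$, the inequality
$N_n\geq m$ holds exactly if $a$ satisfies the $\GCk$-formula
\[
  \exists^{\geq m}\bar\ve.\big(\Delta_{g|_X}\wedge
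  \exists^{\geq n}\bar y.(\Delta_g\wedge\psi)\big)\,,
\]
and the same is true of $N'_n$ and $a'$. (The outer guard is implied by the
inner one, so it imposes no further condition.) This formula has free variables
$X$, and $a$ is equivalent to $a'$. Hence $N_n=N'_n$ for all $n$.

We conclude that $N=N'$, and dividing by $c$ gives \eqref{eq:class}.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The two halves together give the main theorem of Scheidt and Schweikardt
\cite[Theorem~10.1]{SS23}.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $k\geq 1$, and let $H$ and $H'$ be hypergraphs.
\begin{enumerate}[(a)]
\item $I_H\equiv_{\GCk}I_{H'} \iff \HOM{\GHWk}{H}=\HOM{\GHWk}{H'}$.
\item For simple $H$ and $H'$,\\
  $I_H\equiv_{\GCk}I_{H'} \iff \HOM{\SGHWk}{H}=\HOM{\SGHWk}{H'}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:hom} and~\ref{thm:logic}, both sides of (a) are equivalent
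to $H\sim_k H'$. For (b), let $F\in\GHWk$, and obtain $F_0$ by keeping just one
edge from each family of edges with the same vertex set. Then $F_0$ has the
same $k$-decompositions as $F$, so $F_0\in\SGHWk$. All multiplicities in $H$
and $H'$ are $0$ or $1$. So \eqref{eq:hom} gives $\hom(F,H)=\hom(F_0,H)$ and
$\hom(F,H')=\hom(F_0,H')$, and (b) follows from (a).
\end{proof}

Scheidt and Schweikardt asked for a pebble game that matches $\GCk$.
Definition~\ref{def:system} can be read as one. The game starts from the empty
tuples. In each round, Spoiler either restricts the current pair $(a,a')$ or
names a larger set $Y$. In the second case, Duplicator must supply a bijection
$\Ext(a,Y)\to\Ext(a',Y)$, and Spoiler moves to a matched pair. Duplicator loses
if she has no bijection or if \ref{S:eq} or \ref{S:mult} fails. She can play
forever exactly if $H\sim_k H'$.

Our argument uses the freedom to quantify guards afresh at every step. This
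freedom is not available when the nesting depth of blue quantifiers is bounded,
as it is in Scheidt's theorem on strict hypertree depth~\cite{Scheidt}. Does
that theorem have an equally direct proof?

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{ACGLRS}
P.~Aivasiliotis, H.~Chen, A.~G\"obel, M.~Lanzinger, M.~Roth, and M.~Schneider,
``Homomorphism indistinguishability beyond graphs: Relational
Weisfeiler--Leman and hypertree width,'' arXiv:2607.07934, 2026.

\bibitem{ANB}
H.~Andr\'eka, I.~N\'emeti, and J.~van Benthem, ``Modal languages and bounded
fragments of predicate logic,'' \emph{J.\ Philos.\ Log.}, vol.~27, no.~3,
pp.~217--274, 1998.

\bibitem{Boeker}
J.~B\"oker, ``Color refinement, homomorphisms, and hypergraphs,'' in
\emph{Proc.\ WG 2019}, LNCS, vol.~11789, pp.~338--350.

\bibitem{CaiGovorov}
J.-Y.~Cai and A.~Govorov, ``On a theorem of Lov\'asz that $\hom(\cdot,H)$
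determines the isomorphism type of $H$,'' in \emph{Proc.\ ITCS 2020}.

\bibitem{ChenDalmau}
H.~Chen and V.~Dalmau, ``Beyond hypertree width: Decomposition methods without
decompositions,'' in \emph{Proc.\ CP 2005}, LNCS, vol.~3709, pp.~167--181.

\bibitem{DJR}
A.~Dawar, T.~Jakl, and L.~Reggio, ``Lov\'asz-type theorems and game
comonads,'' in \emph{Proc.\ LICS 2021}, pp.~1--13.

\bibitem{Dvorak}
Z.~Dvo\v{r}\'ak, ``On recognizing graphs by numbers of homomorphisms,''
\emph{J.\ Graph Theory}, vol.~64, no.~4, pp.~330--342, 2010.

\bibitem{Grohe}
M.~Grohe, ``Counting bounded tree depth homomorphisms,'' in \emph{Proc.\ LICS
2020}, pp.~507--520.

\bibitem{Hella}
L.~Hella, ``Logical hierarchies in PTIME,'' \emph{Inform.\ and Comput.},
vol.~129, no.~1, pp.~1--19, 1996.

\bibitem{Lang}
S.~Lang, \emph{Algebra}, revised 3rd ed. Springer, 2002.

\bibitem{Lovasz}
L.~Lov\'asz, ``Operations with structures,'' \emph{Acta Math.\ Acad.\ Sci.\
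Hungar.}, vol.~18, pp.~321--328, 1967.

\bibitem{LS}
L.~Lov\'asz and B.~Szegedy, ``Contractors and connectors of graph algebras,''
\emph{J.\ Graph Theory}, vol.~60, no.~1, pp.~11--30, 2009.

\bibitem{Scheidt}
B.~Scheidt, ``On homomorphism indistinguishability and hypertree depth,'' in
\emph{Proc.\ ICALP 2024}, LIPIcs, vol.~297, pp.~152:1--152:18.

\bibitem{SS23}
B.~Scheidt and N.~Schweikardt, ``Counting homomorphisms from hypergraphs of
bounded generalised hypertree width: A logical characterisation,'' in
\emph{Proc.\ MFCS 2023}, LIPIcs, vol.~272, pp.~79:1--79:15. Definitions and
theorem numbers refer to the extended version, arXiv:2303.10980.

\bibitem{SS25}
B.~Scheidt and N.~Schweikardt, ``Color refinement for relational structures,''
in \emph{Proc.\ MFCS 2025}; arXiv:2407.16022.

\end{thebibliography}

\appendix

\section{Incidence Graphs and Entangled Decompositions}
\label{app:incidence}

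On the way to the main theorem, \cite{SS23} obtains two further descriptions of
the same equivalence. We show that they also follow from the argument of
Section~\ref{sec:hom}.

A homomorphism from $I_F$ to $I_H$ is defined like one from $F$ to $H$, except
that only $h(f_F(e))\subseteq f_H(h_E(e))$ is required. A $k$-decomposition is
\emph{entangled} if it comes with sets $\cover(t)$ of at most $k$ edges such
that each bag equals the union of its cover and, for every edge, the nodes
whose covers contain it form a non-empty subtree. Let $\IGHWk$ and $\IEHWk$ be
the classes of incidence graphs of the hypergraphs that have a
$k$-decomposition and an entangled $k$-decomposition, respectively. Together
with Theorems~\ref{thm:hom} and~\ref{thm:logic}, the following yields
Theorems~3.1(b), 4.1 and~6.1 of \cite{SS23}.

\begin{theorem}
The following statements are equivalent.
\begin{enumerate}[(i)]
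\item $H\sim_k H'$.
\item $\HOM{\IGHWk}{I_H}=\HOM{\IGHWk}{I_{H'}}$.
\item $\HOM{\IEHWk}{I_H}=\HOM{\IEHWk}{I_{H'}}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\nu_H(S)$ be the number of edges of $H$ that contain $S$. Then
$\hom(I_F,I_H)$ is given by \eqref{eq:hom} with $\nu_H$ in place of $\mu_H$. By
definition and by inclusion--exclusion,
\[
  \nu_H(S)=\sum_{T\supseteq S}\mu_H(T)\qquad\text{and}\qquad
  (-1)^{|S|}\mu_H(S)=\sum_{T\supseteq S}(-1)^{|T|}\nu_H(T)\,.
\]
Only guarded sets $T$ contribute to these sums. The proof of
Lemma~\ref{lem:sets} uses only \ref{S:eq} and \ref{S:ext}, and \ref{S:eq}
ensures that paired tuples have images of equal size. Applying that lemma to
the two sums shows that Definition~\ref{def:system} does not change if $\mu$ is
replaced by $\nu$ in \ref{S:mult}.

With this replacement, the proof of ``$\Longrightarrow$'' in
Theorem~\ref{thm:hom} shows that (i) implies (ii). Clearly, (ii) implies (iii).
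To see that (iii) implies (i), repeat the proof of ``$\Longleftarrow$'' with
$\nu$ in place of $\mu$, with homomorphisms of incidence graphs, and with only
those patterns whose labels lie in a bag of an entangled $k$-decomposition. We
have to check that the four constructions of patterns in that proof stay within
this class. The single bag of $P_a$ is the union of its at most $k$ edges. The
edge added to $P_a$ receives a new leaf, with bag $\img(a)$ and with that edge
as its cover. Glueing identifies no edges, so each edge keeps its subtree and
each bag remains the union of its cover. Finally, passing from $P$ to $P_0$
leaves the decomposition unchanged.
\end{proof}

\end{document}
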